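\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{ste}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Rae}{\R_{\mathrm{an,exp}}}

\title{Sobolev inequalities and definable test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider measures whose density is definable in $\Rae$ or in the Pfaffian closure of $\Ran$, as well as their push-forwards. We show that every function can be replaced with a member of one fixed definable family, at the cost of a constant factor in its Rayleigh quotient and in the measure of its support. This gives a necessary and sufficient condition for the Sobolev embedding. It also shows that the optimal constants of the Sobolev, Poincar\'e, Cheeger, and logarithmic Sobolev inequalities are, up to a bounded factor, definable functions of the parameters. We give applications to eigenvalues and kernels.
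\end{abstract}
\maketitle

\section{Introduction}
By the work of V. Maz'ya \cite{Ma}, one can decide whether a Sobolev inequality holds on a singular space by comparing the measure and the capacity of all its subsets. On the line it is enough to look at half-lines \cite{Mu,BG}. In higher dimension the problem is infinite-dimensional, and is classically solved for particular shapes such as cusps \cite{Ad,Ma}. For arbitrary subanalytic singularities, A. and G. Valette proved the Poincar\'e inequality \cite{VV1}. G. Valette then embedded $W^{1,p}$ into $L^{p+\beta}$ for some $\beta>0$, first for the Hausdorff measure \cite{V1} and later for bounded densities arising from push-forwards of subanalytic measures \cite{V2}.

These theorems do not tell which exponents are admissible, nor how the constants vary with the measure. They rest on \L ojasiewicz's inequality, and fail outside polynomially bounded o-minimal structures, as stressed in \cite{V3}. Estimates that are uniform in families were obtained by M. Gromov \cite{Gr} for the number of small eigenvalues of a semialgebraic set, and in \cite{VV2} for functions vanishing on the boundary of an o-minimal domain. They bound the constants but do not determine their size.

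In this article we show that a finite-dimensional family of test functions is always enough (Theorem \ref{thm_main}). This holds in every dimension, for every $p\ge1$, uniformly in parameters, and for a class of measures that allows flat densities and unbounded supports.

\noindent{\bf Measures that come from data.} The motivation of \cite{V2,V3} is that data are distributed according to singular measures, typically images of a simple law under a mapping that depends on parameters. The most common examples are not subanalytic. One is the Gibbs measure proportional to $e^{-V}dx$, with $V$ a polynomial of bounded degree. Another is the image of a Gaussian law under a neural network of fixed architecture, with piecewise linear, sigmoid, softmax, or error function activations. Both belong to our framework, the parameter $t$ being the list of coefficients or weights.

For such a family $(\mu_t)$ we construct a definable family $\G_t$ of functions with values in $[0,1]$ such that, for all $q\in[p,\infty)$,
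$$\sup_u \frac{\|u\|_{L^q_{\mu_t}}}{\|u\|_{W^{1,p}_{\mu_t}}}\ \sim\ \sup_{g\in\G_t}\frac{\mu_t(g=1)^{1/q}}{\|g\|_{W^{1,p}_{\mu_t}}},$$
with constants independent of $t$. The right-hand side is in turn comparable to a definable function of $(t,p,q)$. Thus the parameters and exponents for which the embedding holds, endpoint cases included, form a definable set, and a failure is always witnessed by a definable arc of test functions. The same is true of the Poincar\'e, Cheeger, and logarithmic Sobolev inequalities (Corollary \ref{cor_const}). We also determine the order of magnitude of capacities (Proposition \ref{pro_min}) and of eigenvalue counting functions (Corollary \ref{cor_eig}), and show that singularities do not slow down the eigenvalue decay of the kernel of \cite{V2} (Corollary \ref{cor_ker}).

Our estimates hold up to constant factors, and $\G_t$ is produced by an induction rather than by a formula. For embeddings of $W^{k,p}$ with $k\ge2$ we only get a sufficient condition.

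\noindent{\bf The method.} We slice the space by spheres. By induction, a function on a slice is described, up to an error controlled by its energy, by boundedly many numbers. In a suitable triangular basis the energy of these numbers splits into scalar one-dimensional problems, which have explicit near-minimizers. This works away from finitely many radii, and we show that boundedly many good annuli, with various centers, cover everything but a finite set. No Lipschitz triviality theorem is used.

\section{Notations and conventions}\label{sect_not}
Throughout, $\s$ is either $\Rae$ or the Pfaffian closure \cite{Sp} of a polynomially bounded o-minimal structure $\s_0$ that admits analytic cell decomposition. In the first case we set $\s_0:=\Ran$. ``Definable'' means definable in $\s$ with real parameters. We freely use the basic theorems on o-minimal structures \cite{vdD,DM}.

\begin{itemize}
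\item All the data depend definably on a parameter $t$, which is usually not written. The exponent $p$, which ranges over a fixed interval $[1,p_0]$, is one of the coordinates of $t$. Auxiliary quantities, such as centers and radii, are appended to $t$ when needed. To say that an object is {\bf definable} includes that it depends definably on $t$.

\item $a\lesssim b$ means $a\le Cb$ with $C$ independent of $t$ and of the function $u$ under study, and $a\sim b$ means $a\lesssim b\lesssim a$. ``Boundedly many'' is meant in the same uniform sense. A function of $t$ with values in $[0,\infty]$ is {\bf almost definable} if it is $\sim$ to a definable one.

\item A {\bf tame function} is a member $g_{t,z}$ of a definable family fixed beforehand. The index $z$ may depend on $t$ and $u$ in an arbitrary way.

\item $M$, definable $C^1$ submanifold of $\R^n$ without boundary, not necessarily closed or bounded. $\Li(M)$ is the space of locally Lipschitz functions on $M$.

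\item $|\nabla u|(x)$, limit as $r\to0$ of the Lipschitz constant of $u$ on $M\cap\bou(x,r)$. It is upper semicontinuous, and is the norm of the gradient when $u$ is $C^1$. If $(\chi_k)$ is a locally finite, locally Lipschitz partition of unity then, for any function $u$,
\begin{equation}\label{eq_leib}
\Big|\nabla\sum_k\chi_kg_k\Big|\le\sum_k\chi_k|\nabla g_k|+\sum_k|\nabla\chi_k|\,|g_k-u|.
\end{equation}

\item $T$, the function equal to $0$ on $(-\infty,\frac13]$, to $1$ on $[\frac23,\infty)$, and affine on $[\frac13,\frac23]$.

\item $\hn^k$, Hausdorff measure. We agree that $0\cdot\infty=0/0=0$.
\end{itemize}

Let $\mu$ be a locally finite measure on $M$. Mollification in charts and (\ref{eq_leib}) approximate any $u\in\Li(M)$, locally uniformly and in $L^p_\mu$, by $C^1$ functions $u_i$ with $\limsup\int|\nabla u_i|^pd\mu\le\int|\nabla u|^pd\mu$. The inequalities of Corollary \ref{cor_const} are therefore equivalent to the same inequalities for $C^1$ functions, which is the setting of \cite{V2}.

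\section{Definable measures}
\subsection{Integration} The following definition extends the one given in \cite{V2} for subanalytic measures.

\begin{dfn}
A measure on $M$ is {\bf definable} if it is of the form $\sum_{k=0}^nf_k\hn^k$, where $f_k:M\to[0,\infty]$ is definable and vanishes outside a definable set of dimension at most $k$. It is {\bf almost definable} if it is $\sim$ to a definable measure.
\end{dfn}

Integrals of subanalytic functions are definable in $\Rae$ \cite{CLR,CM}. We need a substitute for this fact in $\s$. The proof below is a parametric version of M. Rosenlicht's asymptotic integration in Hardy fields of finite rank \cite{Ro}; see also \cite{Fr}. Apart from the definability of $\exp$, it is the only place where the choice of $\s$ matters.

\begin{pro}\label{pro_prim}
Let $f$ be a positive definable function on a definable set $D\subset\R$. There is a definable function $F$ on $D$ which, outside a finite set, is $C^1$ and satisfies $F'\sim f$.
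\end{pro}

\begin{proof}
Let $(t,x)$, with $x\in D_t$, be a point of an elementary extension of $\s$, and let $K\subset L$ be the definable closures of $t$ and $(t,x)$. Write $a\preceq b$ if $|a|\le k|b|$ for some $k\in\N$, and $a\asymp b$ if $a\preceq b\preceq a$. When $x\notin K$, the elements of $L$ are germs at $x$ of $K$-definable functions, so that $L$ carries a derivation with kernel $K$. By the compactness theorem, it suffices to find in this case $F\in L$ with $F'\asymp f$.

We first note that for $a,b\in L$
\begin{equation}\label{eq_int}
a'\preceq b'\quad\Longrightarrow\quad a-c\preceq b\ \text{ for some }c\in K.
\end{equation}
Indeed, $|a'|\le k|b'|$ holds on an interval around $x$, with endpoints in $K\cup\{\pm\infty\}$, on which $b$ is monotone and of constant sign. Take for $c$ the limit of $a$ at the endpoint towards which $|b|$ decreases.

Suppose that $F$ does not exist. Then no quotient $f/g'$, with $g\in L\setminus K$, is $\asymp$ to an element of $K$. We may therefore define the following quotients of this form:
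$$h_0:=f/x',\qquad h_{j+1}:=f/\ell_j'\ \text{ where }\ell_j:=\log|h_j|,\qquad \lambda_j:=f/h_j'=h_{j+1}/h_j.$$
Since $\ell_{j+1}'=\ell_j'/\lambda_{j+1}$, we have
\begin{equation}\label{eq_lam}
(\log|\lambda_j|)'=\ell_j'\,(\lambda_{j+1}^{-1}-1),\qquad \lambda_{j+1}'=\ell_j'\,(\lambda_{j+2}^{-1}-1).
\end{equation}
Each $\lambda_j$ is infinite or infinitesimal, so that $\ell_j'\preceq\lambda_{j+1}'$. If $\lambda_{j+1}$ were infinitesimal, (\ref{eq_int}) would give $h_j\asymp e^c$ with $c\in K$, which is excluded. Hence $\lambda_j$ is infinite for $j\ge1$, and (\ref{eq_lam}) gives $\lambda_{j+1}'\asymp(\log|\lambda_j|)'$. By (\ref{eq_int}), $\lambda_{j+1}-c\preceq\log|\lambda_j|$ for some $c\in K$. As $\lambda_{j+1}\not\asymp c$, we conclude that $\lambda_{j+1}\preceq\log|\lambda_j|$.

Thus, for $j\ge1$, $|\lambda_j|$ exceeds all the powers of $|\lambda_{j+1}|$. Polynomial boundedness passes to elementary extensions of $\s_0$ \cite{DM}. A downward induction on $j$ then shows that every element $\s_0$-definable from $\lambda_{j+1},\dots,\lambda_l$ is bounded by a power of $|\lambda_{j+1}|$. The $\lambda_j$, $j\ge1$, are therefore $\s_0$-independent. They are rational functions of $f,f',f'',\dots$, so we reach a contradiction if all these derivatives are $\s_0$-definable from one finite tuple $y$.

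If $\s=\Rae$ then $f$ is the value at $(t,x)$ of a term built from $\Ran$-definable functions, $\exp$, and $\log$ \cite{DMM}. Let $y$ list the values of its subterms. By the chain rule, the $\s_0$-definable closure of $y$ is stable under the derivation.

If $\s$ is the Pfaffian closure of $\s_0$, we use the Main Theorem and Corollary 1 of \cite{LS}. They imply that every definable set is a finite union of projections of sets $A\cap W$, where $A$ is $\s_0$-definable and $W$ is a definable embedded integral manifold of an $\s_0$-definable $C^1$ distribution. Apply this to the graph of $f$, and take a point $y$ of some $A\cap W$, with coordinates in $L$, above $(t,x,f)$. The vector $y'$ is tangent to $W$ and to every $\s_0$-definable manifold containing $y$. After shrinking $A$ to a cell of minimal dimension containing $y$, we thus have an analytic $\s_0$-definable vector field $X$ on $A$ which is tangent to the distribution and has $(t,x)$-components $(0,1)$. By uniqueness for ordinary differential equations, its integral curves issued from $A\cap W$ stay in $W$ for a short time. Hence, on $A\cap W$, $\partial_x^jf$ is obtained by applying $X^j$ to a coordinate function. It is therefore an $\s_0$-definable function of $y$.
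\end{proof}

The mapping in the next lemma is an approximate Knothe rearrangement.

\begin{lem}\label{lem_int}
If $\mu$ is a definable measure on $M$ then $\mu(M)$ is almost definable. For the parameters such that $0<\mu(M)<\infty$, there is a definable mapping $\Psi:(0,1)^n\to M$ with $\mu(M)\,\Psi_*\hn^n\lesssim\mu$.
\end{lem}

\begin{proof}
We may split $\mu$ into boundedly many pieces, since $\Psi$ can be taken from a piece of nearly maximal mass. After a cell decomposition and a coordinate projection, we may thus assume that $\mu=f\,dx$ on an open cell $\{a(\tilde x)<x_k<b(\tilde x)\}$ of $\R^k$, with $0<f<\infty$. By Proposition \ref{pro_prim}, we may also assume that $f\sim\partial F/\partial x_k$ on this cell, with $F$ definable and $C^1$.

We argue by induction on $k$, the case $k=0$ being trivial. The projection of $\mu$ to $\R^{k-1}$ has density $\sim\ell(\tilde x):=F(\tilde x,b(\tilde x)^-)-F(\tilde x,a(\tilde x)^+)$, which gives the first claim. If $\tilde\Psi$ is the mapping associated with $\ell\,d\tilde x$, we send $(\tilde\tau,\tau_k)$ to the point $(\tilde x,x_k)$ such that $\tilde x=\tilde\Psi(\tilde\tau)$ and $F(\tilde x,x_k)=F(\tilde x,a(\tilde x)^+)+\tau_k\ell(\tilde x)$. This is defined almost everywhere. We extend it by a definably chosen point of $M$ and add dummy variables.
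\end{proof}

The push-forward of a definable measure under a definable mapping $\Phi$ is consequently almost definable. Indeed, as in \cite{V2}, we stratify $\Phi$ into submersions, and the coarea formula expresses the density at $y$ as the mass of a definable measure on $\Phi^{-1}(y)$.

\subsection{Two structure results} Let $\mu$ be an almost definable measure on $M$ which is finite on bounded sets. The following two propositions carry the geometric content of the article. We prove them in section \ref{sect_proof}.

\begin{pro}\label{pro_pieces}
If $\mu$ is carried by a closed ball of radius $r$, there is a partition of $M$ into boundedly many definable sets $A$ such that for $u\in\Li(M)$
$$\min_{c\in\R}\int_A|u-c|^p\,d\mu\lesssim r^p\int_M|\nabla u|^p\,d\mu.$$
\end{pro}

\begin{pro}\label{pro_min}
Let $\kappa_0$ and $\kappa_1$ be almost definable measures on $M$, and set
$$J(u):=\int|\nabla u|^p\,d\mu+\int|u|^p\,d\kappa_0+\int|u-1|^p\,d\kappa_1.$$
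For $\eta>0$, regarded as a parameter, there is a definable $\psi\in\Li(M)$ with values in $[0,1]$ such that $J(\psi)\lesssim\inf_{\Li(M)}J+\eta$. In particular, $\inf J$ is almost definable.
\end{pro}

As densities may be infinite, $\inf J$ can be the $p$-capacity of any definable condenser.

\section{Embedding theorems}
We keep $M$ and $\mu$ as above. Given another almost definable measure $\kappa$ on $M$, we set
$$E(u):=\int|\nabla u|^p\,d\mu+\int|u|^p\,d\kappa,$$
and write $E_B$ when the integrals are restricted to $B$.

\subsection{Preliminary estimates}\label{sect_prel}
Assume for the moment that $\mu$ is carried by a closed ball of radius $r$. Let $A_1,\dots,A_N$ be the sets of positive measure given by Proposition \ref{pro_pieces}. Take definable numbers $m_i\sim\mu(A_i)$, and order the sets so that $m_1\ge\dots\ge m_N$. For $u\in\Li(M)$ and $\xi=(\xi_0,\dots,\xi_N)\in\R^{N+1}$, set
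$$H(u,\xi):=\int|\nabla u|^pd\mu+\int|u|^pd\kappa_0+\int|u-\xi_0|^pd\kappa_1+r^{-p}\sum_{i=1}^N\int_{A_i}|u-\xi_i|^pd\mu.$$
We write $\one_S\in\R^{N+1}$ for the indicator of $S\subset\{0,\dots,N\}$. The next lemma is in the spirit of the elder rule of persistent homology. Its proof uses Propositions \ref{pro_pieces} and \ref{pro_min} only in dimension $\dim M$.

\begin{lem}\label{lem_basis}
Given $\eta>0$, there are for $0\le i\le N$ a set $S_i\subset\{0,\dots,N\}$ with $\min S_i=i$, a number $c_i\in[0,\infty]$, and a function $\psi_i\in\Li(M)$ with values in $[0,1]$, all definable, such that:
\begin{enumerate}[(i)]
\item $H(\psi_i,\one_{S_i})\lesssim c_i+\eta$, and $c_i\lesssim m_i/r^p$ if $i\ge1$.
\item $\sum_ic_i|v_i|^p\lesssim H(u,\sum_iv_i\one_{S_i})$ for all $u\in\Li(M)$ and $v\in\R^{N+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q(\xi):=\inf_uH(u,\xi)$. Then $Q^{1/p}$ is a seminorm, possibly taking the value $\infty$. Moreover, if $\theta:\R\to\R$ is $l$-Lipschitz and $\theta(0)=0$, composing $u$ and the $\xi_i$ with $\theta$ shows that $Q(\theta(\xi))\le l^pQ(\xi)$.

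Proposition \ref{pro_min} applies to each functional $H(\cdot,\one_S)$. We can therefore choose definably $S_i$ and $c_i\sim Q(\one_{S_i})$ such that $c_i\lesssim Q(\one_S)$ whenever $\min S=i$, as well as $\psi_i$ satisfying the first estimate of $(i)$. For $i\ge1$ we have $c_i\lesssim H(0,\one_{\{i\}})\sim m_i/r^p$.

Let $\xi:=\sum_jv_j\one_{S_j}$. We show that $c_i|v_i|^p\lesssim Q(\xi)$ by induction on $i$. By the triangle inequality and the induction hypothesis, $\zeta:=\sum_{j\ge i}v_j\one_{S_j}$ satisfies $Q(\zeta)\lesssim Q(\xi)$. We have $\zeta_j=0$ for $j<i$, and $\zeta_i=v_i$. If $v_i\ne0$, some open interval of length $|v_i|/(N+1)$ between $0$ and $v_i$ contains no coordinate of $\zeta$. Let $\theta$ be continuous, affine on this interval, and constant on either side of it, with $\theta(0)=0$ and $\theta(v_i)=1$. Then $\theta(\zeta)=\one_S$ with $\min S=i$, so that $c_i\lesssim|v_i|^{-p}Q(\zeta)$.
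\end{proof}

We now drop the assumption on the support of $\mu$.

\begin{lem}\label{lem_loc}
Let $B$ be an open ball of radius $r$. For all $u\in\Li(M\cap B)$ and $\eta>0$ there is a tame $g\in\Li(M\cap B)$ such that, with a constant independent of $B$,
$$E_B(g)+r^{-p}\int_B|u-g|^p\,d\mu\lesssim E_B(u)+\eta.$$
\end{lem}

\begin{proof}
Apply the above to $M\cap B$ with $\kappa_0=\kappa$ and $\kappa_1=0$. By Proposition \ref{pro_pieces}, there is $\xi$ with $H(u,\xi)\lesssim E_B(u)$. The $\one_{S_i}$ form a unitriangular basis, so we can write $\xi=\sum v_i\one_{S_i}$ with $|v|\lesssim|\xi|$. Set $g:=\sum v_i\psi_i$. If Lemma \ref{lem_basis} is applied with a small enough error, it gives $H(g,\xi)\lesssim E_B(u)+\eta$. It remains to write $|u-g|\le|u-\xi_i|+|g-\xi_i|$ on $A_i$.
\end{proof}

\subsection{Embedding theorems} We spell out the parameters in the statement of the main theorem.

\begin{thm}\label{thm_main}
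(Definable test functions) Let $(M_t)$ be a definable family of manifolds, and let $(\mu_t)$ and $(\kappa_t)$ be almost definable families of measures on $M_t$, with $\mu_t$ finite on bounded sets. There are a constant $C$ and a definable family $\G_t=\{g_{t,z}\}_z$ of locally Lipschitz functions $M_t\to[0,1]$ with bounded supports that have the following property. For all $t$, all $\lambda>0$, and all $u\in\Li(M_t)$ such that
$$E(u)<\lambda\int|u|^p\,d\mu_t<\infty,$$
there is $g\in\G_t$, vanishing outside the $\lambda^{-1/p}$-neighborhood of $\{u\ne0\}$, such that
$$E(g)<C\lambda\,\mu_t(g=1)\qquad\text{and}\qquad\mu_t(g>0)\le\tfrac32\,\mu_t(u\ne0).$$
\end{thm}

\begin{proof}
We start with Maz'ya's truncations $u_j:=\min\big((2^{-j}|u|-1)_+,1\big)$, $j\in\mathbb Z$. They satisfy
\begin{equation}\label{eq_trunc}
\sum_j2^{jp}E(u_j)\lesssim E(u),\qquad\sum_j2^{jp}\mu(u_j>0)\sim\sum_j2^{jp}\mu(u_j=1)\sim\int|u|^pd\mu.
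\end{equation}
Let $r:=\lambda^{-1/p}$ and tile $\R^n$ by cubes $Q$ of side $r$. Take cut-off functions $\theta_Q$ with values in $[0,1]$, equal to $1$ on $Q$, supported in $2Q$, and such that $|\nabla\theta_Q|\lesssim1/r$. By (\ref{eq_trunc}),
$$\sum_{j,Q}2^{jp}E(\theta_Qu_j)\lesssim\lambda\int|u|^pd\mu\lesssim\lambda\sum_{j,Q}2^{jp}\mu(\theta_Qu_j=1).$$
Hence one of the functions $w=\theta_Qu_j$ satisfies $E(w)\lesssim\lambda m$, where $m:=\mu(w=1)$ is positive and finite.

Let $\ep\in(0,\frac12)$. Cover $\R^n$ with bounded overlap by balls $B$ of radius $\ep r$ centered on a lattice, and take a subordinate partition of unity by translates $\chi_B$ of a semialgebraic function, with $|\nabla\chi_B|\lesssim1/(\ep r)$. If $B$ meets $\{w\ne0\}$, let $g_B$ be given by Lemma \ref{lem_loc} applied to $w$ with $\eta=\ep^n\lambda m$. Otherwise let $g_B:=0$. The sum $h:=\sum\chi_Bg_B$ has $\lesssim\ep^{-n}$ nonzero terms. By (\ref{eq_leib}) we have, with constants independent of $\ep$,
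$$E(h)\lesssim\lambda m,\qquad\int|h-w|^pd\mu\lesssim(\ep r)^p\lambda m=\ep^pm.$$
Fix $\ep$, independently of $t$ and $u$, so small that $\mu(|h-w|\ge\frac13)\le m/2$. The function $g:=T\circ h$ is then tame. It satisfies $E(g)\le3^pE(h)$, $\mu(g=1)\ge m/2$, and $\mu(g>0)\le\mu(w>0)+m/2\le\frac32\mu(u\ne0)$. Finally, being locally Lipschitz with bounded support is a definable condition, so we may discard the members of the family that violate it.
\end{proof}

Let $p=1$, $\kappa=0$, and $\mu=f\hn^{d}$ with $d=\dim M$. By the coarea formula, some set $\{g>c\}$, $0<c<1$, then satisfies $\int_{\{g=c\}}f\,d\hn^{d-1}<C\lambda\,\mu(g>c)$. In other words, the problem of minimizing the ratio of perimeter to measure among sets of measure at most $v$ is solved, up to constants, by a definable family of sets.

For $p\le q\le\infty$, let $\mathbf S_q\in[0,\infty]$ be the optimal constant in
$$\|u\|_{L^q_\mu}^p\le\mathbf S_q\int\big(|\nabla u|^p+|u|^p\big)\,d\mu,\qquad u\in\Li(M).$$
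When $\mu$ is a probability measure, let $\mathbf P$ and $\mathbf L$ be the optimal constants in
$$\min_{c\in\R}\int|u-c|^pd\mu\le\mathbf P\int|\nabla u|^pd\mu,\qquad \operatorname{Ent}(u^2):=\int u^2\log\frac{u^2}{\int u^2d\mu}\,d\mu\le\mathbf L\int|\nabla u|^2d\mu.$$
For $p=1$, $1/\mathbf P$ is the Cheeger constant.

\begin{cor}\label{cor_const}
(Sobolev embedding) The constants $\mathbf S_q$, $\mathbf P$, and $\mathbf L$ are almost definable. More precisely:
\begin{enumerate}[(i)]
\item With $\kappa=\mu$, we have $\mathbf S_q\sim\sup_{g\in\G_t}\mu(g=1)^{p/q}/E(g)$, locally uniformly in $q\in[p,\infty)$.
\item With $\kappa=0$, we have $\mathbf P\sim\sup_{g\in\G_t}\min\big(\mu(g=0),\mu(g=1)\big)/E(g)$.
\item With $\kappa=0$ and $p=2$, we have $\mathbf L\sim\sup_{g\in\G_t}\mu(g=1)\log\frac1{\mu(g>0)}\big/E(g)$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case, denote the supremum by $\sigma$. Testing the inequality on $g$ shows that $\sigma$ is $\lesssim$ the optimal constant. For $(iii)$, this uses Jensen's inequality in the form $\operatorname{Ent}(g^2)\ge\int g^2d\mu\cdot\log\frac1{\mu(g>0)}$. For the converse we follow the truncation method of \cite{Ma,BCLS}. We may assume that $\sigma<\infty$, that $u$ is bounded, and that $E(u)<\infty$. Set $a_j:=\mu(|u|>2^j)$.

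$(i)$ Theorem \ref{thm_main} gives $\int|w|^pd\mu\lesssim\sigma\,\mu(w\ne0)^{1-p/q}E(w)$ for each truncation $w=u_j$. The sum $A:=\sum2^{jq}a_j\sim\int|u|^qd\mu$ is finite, and by (\ref{eq_trunc})
$$2^{-q}A=\sum_j2^{jq}a_{j+1}\lesssim\sigma\sum_j(2^{jq}a_j)^{1-p/q}\,2^{jp}E(u_j)\lesssim\sigma A^{1-p/q}E(u).$$

$(ii)$ If $\mu(w\ne0)\le\frac12$, the function $g$ associated with $w$ satisfies $\mu(g=0)\ge\frac14$, whence $\int|w|^pd\mu\lesssim\sigma E(w)$. Apply this to the positive and negative parts of $u-c$, where $c$ is a median of $u$.

$(iii)$ If $v:=\mu(w\ne0)\le\frac12$, we get in the same way $\log\frac1v\int w^2d\mu\lesssim\sigma E(w)$. In particular $\mathbf P\lesssim\sigma$. If $\int u^2d\mu=1$ then $a_j\le4^{-j}$, so that $ja_{j+1}\lesssim\sigma E(u_j)$ for $j\ge1$. Multiplying by $4^j$ and summing, we obtain $\operatorname{Ent}(u^2)\lesssim\int u^2d\mu+\sigma E(u)$, and by homogeneity this holds without the normalization. We conclude with the Poincar\'e inequality and Rothaus's lemma \cite[Lemma 5.1.4]{BGL}, which states that $\operatorname{Ent}(u^2)\le\operatorname{Ent}((u-\bar u)^2)+2\int(u-\bar u)^2d\mu$, where $\bar u$ is the mean of $u$.

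By Lemma \ref{lem_int}, the quantities $E(g)$, $\mu(g=0)$, $\mu(g>0)$, and $\mu(g=1)$ are almost definable functions of $(t,z)$. Since $\log\frac1v\sim(1-v)\log\frac ev$ on $(0,1]$, the three suprema are almost definable. Finally, $1/\mathbf S_\infty$ is the infimum of $\inf\{E(u):u(x)=1\}$ over the points $x$ of the support of $\mu$. It is almost definable by Proposition \ref{pro_min}, applied with $\kappa_0=\mu$ and $\kappa_1=\infty\cdot\delta_x$.
\end{proof}

The family $\G_t$ does not depend on $q$. Hence the set of the $(t,p,q)$, with $p\le p_0$ and $p\le q$, for which $\mathbf S_q<\infty$ is definable, and so is the critical exponent. If $\mathbf S_q=\infty$ with $q<\infty$, definable choice gives a definable arc in $\G_t$ along which the quotient in $(i)$ tends to infinity.

If $\mathbf S_q<\infty$ with $p<q<\infty$, the classical iteration \cite{BCLS} bounds $\|u\|_{L^\infty_\mu}$ by the $W^{k,p}_\mu$ norm of $u$ as soon as $k>\frac q{q-p}$, when $M$ is open. The embedding into inner Lipschitz functions considered in \cite{V2} then holds for $k>1+\frac q{q-p}$.

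We turn to eigenvalues, with $p=2$. Let $\mathcal N(\lambda)$ be the supremum of the dimensions of the spaces $V\subset\Li(M)$ such that $E(u)<\lambda\int u^2d\mu<\infty$ for all $u\in V\setminus\{0\}$. This is the min-max counting function of the weighted Laplacian with potential $\kappa$. We estimate it by counting cubes, in the manner of Fefferman and Phong \cite{Fe}.

\begin{cor}\label{cor_eig}
There are a definable function $\nu(t,\lambda)\in[0,\infty]$ and a constant $C$ such that $\mathcal N(\lambda)\lesssim\nu(t,\lambda)\lesssim\mathcal N(C\lambda)$ for all $t$ and all $\lambda>0$.
\end{cor}

\begin{proof}
Let $r:=\lambda^{-1/2}$, and let $e(g)\sim E(g)$ and $m(g)\sim\mu(g=1)$ be definable on $\G_t$. Given a large constant $K$, let $Y$ be the set of the $y\in\R^n$ for which some $g\in\G_t$ vanishes outside $\bou(y,Kr)$ and satisfies $e(g)<K\lambda m(g)$. Take a definable $\nu\sim r^{-n}\hn^n(Y)$. The set $Y$ contains $\gtrsim\nu$ points at mutual distances at least $3Kr$. The corresponding functions have disjoint supports, which gives the second inequality.

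Let $Q$ and $\theta_Q$ be as in the proof of Theorem \ref{thm_main}. Call $Q$ active if some $w$ vanishing outside $2Q$ satisfies $E(w)<K_0\lambda\int w^2d\mu<\infty$. By that theorem, the active cubes lie in $Y$ if $K$ is large compared with $K_0$, so that there are $\lesssim\nu$ of them. Let $u\in V$. If $K_0$ is large, we have
$$\sum_{Q\text{ inactive}}\int_Qu^2d\mu\le\frac1{K_0\lambda}\sum_QE(\theta_Qu)\le\frac14\int u^2d\mu.$$
Cut each active cube into cubes of side $\ep r$, and apply Proposition \ref{pro_pieces} to the restriction of $\mu$ to each of them. If $u$ has integral zero on all the resulting pieces, the active cubes contribute at most $C\ep^2r^2E(u)$ to $\int u^2d\mu$. For a small fixed $\ep$ this is at most $\frac14\int u^2d\mu$, which forces $u=0$. Hence $\dim V\lesssim\nu$.
\end{proof}

Our last corollary is an estimate of Birman--Solomyak type \cite{BS}.

\begin{cor}\label{cor_ker}
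Assume that $M$ is open and that $\mu$ is carried by a definable subset of the unit ball of dimension at most $d$, where $d\ge1$. Fix $k\ge1$. For each $j\ge1$ there is a subspace $V_j\subset L^p_\mu$ of dimension $\lesssim j$ such that for $u\in C^k(M)$
$$\inf_{v\in V_j}\|u-v\|_{L^p_\mu}\lesssim j^{-k/d}\,\|D^ku\|_{L^p_\mu}.$$
In particular, whenever $W^{k,2}_\mu(M)$ defines a kernel as in \cite{V2}, the eigenvalues of this kernel in $L^2_\mu$ are $O(j^{-2k/d})$.
\end{cor}

\begin{proof}
Let $A$ be a definable subset of a cube of side $r$. We claim that $A$ splits into boundedly many definable sets on each of which every $u$ is within $Cr^k\|D^ku\|_{L^p_\mu(A)}$ of a polynomial of degree less than $k$. Apply Proposition \ref{pro_pieces} to $\mu_{|A}$. On each piece $A'$ there is a polynomial $P$ of degree less than $k$ with $\|D^{k-1}(u-P)\|_{L^p_\mu(A')}\lesssim r\|D^ku\|_{L^p_\mu(A)}$. The claim follows by induction on $k$, applied to $A'$ and $u-P$.

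For $r=j^{-1/d}$, the measure is carried by $\lesssim j$ disjoint cubes of side $r$ \cite{YC}. We take for $V_j$ the corresponding space of piecewise polynomials. The last statement holds because the eigenvalues of the kernel are the squares of the singular values of the natural map $W^{k,2}_\mu\to L^2_\mu$.
\end{proof}

\section{Proof of Propositions \ref{pro_pieces} and \ref{pro_min}}\label{sect_proof}
Both statements are insensitive to bounded factors, so we may assume that the measures are definable. We prove them together by induction on $d:=\dim M$. If $d=0$ then $M$ has boundedly many points. We take them as pieces, and give $\psi$ at each point the better of the values $0$ and $1$. From now on $d\ge1$ and both propositions hold in dimension $d-1$. So does Lemma \ref{lem_basis}.

\subsection{Regular radii}
Append a center $a\in\R^n$ to the parameters, and set $\rho(x):=|x-a|$ and $M_s:=M\cap\{\rho=s\}$. We construct a finite definable set $Z(a)\subset(0,\infty)$ of {\bf exceptional radii}, enlarging it boundedly many times. Given $\ep\in(0,1]$, we call $s>0$ {\bf $\ep$-regular} if $|\log(s/z)|\ge\ep$ for all $z\in Z(a)$. The set $Z(a)$ will depend neither on $\ep$ nor on the function $u$. Constants written $C_\ep$ may depend on $\ep$.

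By Sard's theorem, we may assume that, off $a$ and the exceptional spheres, $\rho$ is a submersion on $M$ and on each cell of a $C^1$ cell decomposition adapted to the measures. By the coarea formula, we have there $\mu=\int\mu_s\,ds$ and $\kappa_i=\int\kappa_{i,s}\,ds$, where $\mu_s$ and $\kappa_{i,s}$ are definable measures on the manifold $M_s$. The set of the $s$ for which $\mu_s(M_s)=\infty$ is negligible, and it is definable by Lemma \ref{lem_int}. It is thus finite, and we add it to $Z(a)$.

Apply Proposition \ref{pro_pieces} to $(M_s,\mu_s)$ with $r=s$. As in section \ref{sect_prel}, we get sets $A_1(s),\dots,A_N(s)$ and numbers $m_1(s)\ge\dots\ge m_N(s)>0$. We may assume that, on each component of $(0,\infty)\setminus Z(a)$, $N$ is constant and the $m_i$ are continuous and monotone.

Let $\gamma$ be a definable curve, defined on a subset of $(0,\infty)$, with $|\gamma(s)|\le2s$. There is a finite definable set $Z_\gamma$ that cuts the domain into intervals on which $\gamma$ is $C^1$ and each component of $\gamma'$ is monotone and of constant sign. Then
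\begin{equation}\label{eq_speed}
|\gamma'(s)|\lesssim1/\ep\qquad\text{if }|\log(s/z)|\ge\ep\text{ for all }z\in Z_\gamma.
\end{equation}
Indeed, $|\gamma_j'|\ge|\gamma_j'(s)|$ on one of the intervals $(e^{-\ep}s,s)$ and $(s,e^\ep s)$.

The next lemma is a quantitative Sard theorem, proved by the curve selection argument of \cite{Ku,YC}. We write $|\nabla^s\psi|$ for $|\nabla(\psi_{|M_s})|$.

\begin{lem}\label{lem_grad}
Let $\psi:M\to[0,1]$ be a definable function whose restriction to $M_s$ is locally Lipschitz for all $s\notin Z(a)$. After enlarging $Z(a)$, $\psi$ is locally Lipschitz off $a$ and the exceptional spheres, and for every $\ep$-regular $s$
$$|\nabla\psi|\le C_\ep\big(|\nabla^s\psi|+1/s\big)\quad\text{on }M_s.$$
\end{lem}

\begin{proof}
Let $U$ be the open dense subset of $M\setminus\{a\}$ on which $\psi$ is $C^1$. For $x\in U$, set $\Gamma(x):=(x-a,\rho(x)\psi(x))$ and
$$\alpha(x):=\max\{d_x\rho(w):w\in T_xM,\ |D_x\Gamma(w)|\le1\},\qquad\alpha_s:=\inf_{U\cap M_s}\alpha.$$
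If $x(s)\in U\cap M_s$ is a definable curve, then $1=d\rho(x'(s))\le\alpha(x(s))\,|(\Gamma\circ x)'(s)|$. By (\ref{eq_speed}), we get $\alpha(x(s))\gtrsim\ep$ at logarithmic distance at least $\ep$ from boundedly many points. Choosing $\alpha(x(s))<\delta$, with $\delta$ a small parameter, we see that $\alpha_s$ cannot vanish on an interval. We may thus choose $\alpha(x(s))\le2\alpha_s$ for all but finitely many $s$. After enlarging $Z(a)$, we obtain $\alpha_s\gtrsim\ep$ for all $\ep$-regular $s$.

For such $s$ and $x\in U\cap M_s$, there is therefore $w\in T_xM$ with $d\rho(w)=1$, $|w|\le C_\ep$, and $|d\psi(w)|\le C_\ep/s$. Splitting tangent vectors according to $T_xM=\R w\oplus T_xM_s$ gives the desired estimate on $U$.

For a definable subset of $\R\times\R^m$, the fiber of the closure at $s\in\R$ is the closure of the fiber for all but finitely many $s$ \cite[Chapter 4]{vdD}. Apply this, with $s=\rho(x)$, to the graph of $\psi$ and to the graph of $|\nabla^s\psi|/(1+|\nabla^s\psi|)$ over $U$, and enlarge $Z(a)$ accordingly. The first graph shows that $\psi$ is continuous at every $x\in M_s$, $s\notin Z(a)$. The second shows that the upper limit of $|\nabla^{\rho(y)}\psi|(y)$, as $y\to x$ in $U$, is attained within $M_s$, so that it is at most $|\nabla^s\psi|(x)$.

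In a definable chart, almost every segment meets the complement of $U$ in a finite set. Hence $\psi$ is Lipschitz near $x$, and $|\nabla\psi|(x)$ is at most the upper limit at $x$ of $|\nabla\psi|$ on $U$. This extends the estimate to $x$.
\end{proof}

We now show that suitable averages of $u$ on the $A_i(s)$ vary slowly with $s$.

\begin{lem}\label{lem_transport}
After enlarging $Z(a)$, the following holds. Let $I$ be an open interval of $\ep$-regular radii, and let $u\in\Li(M)$ satisfy $\int|\nabla u|^pd\mu<\infty$. There are locally absolutely continuous functions $\xi_1,\dots,\xi_N$ on $I$, with $\inf u\le\xi_i\le\sup u$, such that for almost all $s\in I$
$$m_i(s)|\xi_i'(s)|^p+s^{-p}\int_{A_i(s)}|u-\xi_i(s)|^p\,d\mu_s\le C_\ep\int|\nabla u|^p\,d\mu_s.$$
\end{lem}

\begin{proof}
Fix $i$. Let $\Psi_s:(0,1)^n\to M_s$ be given by Lemma \ref{lem_int} for the restriction of $\mu_s$ to $A_i(s)$, and let $Z_\tau$ be the finite set associated with the curve $s\mapsto\Psi_s(\tau)-a$. Denote by $D(s,\ep)$ the set of the $\tau$ such that $|\log(s/z)|<\ep$ for some $z\in Z_\tau$.

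We use the following form of Davenport's lattice point principle. Given a definable family of subsets of $(0,1)^n$ and $\delta>0$, for every large enough integer $l$, each member of measure at least $\delta$ meets $\frac1l\mathbb Z^n$. This follows by induction on $n$. Indeed, the points of $(0,1)^{n-1}$ over which the fiber has length at least $\delta/2$ form a definable set of measure at least $\delta/2$, and each such fiber contains an interval of length $\gtrsim\delta$.

Apply this to the family $D(s,\ep)$ with $\delta=\frac12$, and add to $Z(a)$ the sets $Z_\tau$ for $\tau\in\frac1l\mathbb Z^n\cap(0,1)^n$. If $s_0$ is $\ep$-regular, the complement $G$ of $D(s_0,\ep)$ then has measure at least $\frac12$. On the interval $|\log(s/s_0)|<\ep/2$, set
$$\xi^{s_0}(s):=\frac1{\hn^n(G)}\int_Gu(\Psi_s(\tau))\,d\tau.$$
Let $c(s)$ be the constant given by Proposition \ref{pro_pieces} for $u$ on $A_i(s)$. By Jensen's inequality and the choice of $\Psi_s$, we have for almost all $s$
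$$m_i|\xi^{s_0}-c|^p\lesssim\int_{A_i(s)}|u-c|^pd\mu_s\lesssim s^p\int|\nabla u|^pd\mu_s.$$
By (\ref{eq_speed}), the curves $s\mapsto\Psi_s(\tau)$, $\tau\in G$, have speed at most $C_\ep$ on this interval. Fubini's theorem then shows that $\xi^{s_0}$ is locally absolutely continuous, with
$$m_i|(\xi^{s_0})'|^p\le C_\ep\,m_i\int_G|\nabla u|^p(\Psi_s(\tau))\,d\tau\le C'_\ep\int|\nabla u|^pd\mu_s.$$
Cover $I$ with bounded overlap by such intervals, associated with radii $s_j\in I$, and take a subordinate partition of unity $(\theta_j)$ with $|\theta_j'|\le C_\ep/s$. The function $\xi_i:=\sum\theta_j\xi^{s_j}$ has the required properties, since $\xi_i'=\sum\theta_j(\xi^{s_j})'+\sum\theta_j'(\xi^{s_j}-c)$.
\end{proof}

\subsection{Covering by regular annuli} The exceptional spheres are avoided by changing the center. The following lemma holds for any definable family of finite sets $Z(a)$.

\begin{lem}\label{lem_cover}
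Let $y\in\R^n$. There are $\ep>0$ independent of the parameters, a finite definable set $P\ni y$, and boundedly many definable annuli $U_k=\{x:|x-a_k|\in I_k\}$, with $I_k\subset(0,\infty)$ open interval, that cover $\R^n\setminus P$ and have the following property. If $\hat I_k$ is the set of radii at logarithmic distance less than $\ep$ from $I_k$, then all the radii in $\hat I_k$ are $\ep$-regular for $a_k$, and
$$|x-a_k|\sim d(x,P)\quad\text{on }\ \hat U_k:=\{x:|x-a_k|\in\hat I_k\}.$$
\end{lem}

\begin{proof}
Given $\ep<\frac16$, call $(r,x)\in(0,\infty)\times\R^n$ bad if there is no $a$ with $r\le|x-a|\le5r$ for which $|x-a|$ is $3\ep$-regular.

Fix $x_0$ and $r_0$, and consider the $n$ centers $x_i:=x_0+4r_0e_i$. The map $x\mapsto(|x-x_i|)_{1\le i\le n}$ is uniformly bi-Lipschitz on $\bou(x_0,cr_0)$, for some $c=c(n)<1$. If $x$ lies in this ball and $(r,x)$ is bad for some $r\in[r_0,2r_0]$, then each $|x-x_i|$ is within $C\ep r_0$ of $Z(x_i)$. These points $x$ are thus covered by sets of diameter $\lesssim\ep r_0$, whose number is bounded independently of $\ep$. We fix $\ep$ so small that the sum of these diameters is less than $cr_0/2$. Then every connected set of bad points with $r_0\le r\le2r_0$ projects onto a subset of $\R^n$ of diameter at most $r_0$.

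Decompose the set of bad points into cells, with $r$ as first coordinate. The part of a cell $D$ that lies over an interval is connected. Summing over dyadic intervals, we get $|x-x'|\le\max(r,r')$ for all $(r,x)$ and $(r',x')$ in $D$. If $\inf_Dr=0$, let $b_D$ be the limit of $x$ as $r\to0$ in $D$. Otherwise choose $(r',b_D)\in D$ with $r'\le2\inf_Dr$. In both cases $|x-b_D|\le2r$ on $D$. Let $P$ consist of $y$ and the points $b_D$.

Let $x\notin P$ and $\delta:=d(x,P)$. The pair $(\delta/20,x)$ is not bad, so there is $a$ for which $s:=|x-a|\in[\delta/20,\delta/4]$ is $3\ep$-regular. The thin annulus with center $a$ and interval $(e^{-\ep}s,e^\ep s)$ has the required property. It contains a ball centered at $x$ of radius $\gtrsim\delta$.

For $b\in P$, consider also the radii at logarithmic distance more than $2$ from $Z(b)$ and from the numbers $|b-b'|$, $b'\in P\setminus\{b\}$. They form boundedly many intervals, and the corresponding annuli with center $b$ have the required property. If $x\notin P$ lies in none of them, then $d(x,P)$ is within a factor $e^2$ of one of boundedly many numbers. Taking a maximal separated subset at each of these scales, we cover all such $x$ by boundedly many thin annuli.

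The constants and the number of annuli being now fixed, the conclusion is a first-order condition on $P$, the $a_k$, and the $I_k$. They can therefore be chosen definably.
\end{proof}

\subsection{One-dimensional estimates} Let $m$ be positive and monotone on an interval of length $l<\infty$, and let $b$ be the endpoint towards which $m$ increases. If $v$ is locally absolutely continuous and $\int m|v'|^p<\infty$, then $v$ has a limit $v(b)$ at $b$. H\"older's inequality gives $m(s)|v(s)-v(b)|^p\le l^{p-1}\int m|v'|^p$, whence
\begin{equation}\label{eq_hardy}
\int m\,|v-v(b)|^p\le l^p\int m\,|v'|^p.
\end{equation}

\begin{lem}\label{lem_1d}
Let $m$ be a continuous positive definable function on an open interval $I$, in which boundedly many points (at least one) are marked. For every locally absolutely continuous $v:I\to\R$ there is a tame $\tilde v\in\Li(I)$, equal to $v$ at the marked points, such that
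$$|\tilde v|\le2|v|\qquad\text{and}\qquad\int_Im|\tilde v'|^p\lesssim\int_Im|v'|^p.$$
\end{lem}

\begin{proof}
On each $[b,\beta]\subset I$ there is a tame monotone Lipschitz function, going from $0$ to $1$, which minimizes $\int_b^\beta m|w'|^p$ up to a constant factor among the functions $w$ with the same boundary values. We call it a ramp. If $p>1$, Proposition \ref{pro_prim} gives a function $F$ with $F'\sim m^{-1/(p-1)}$, which we make continuous by adding constants on subintervals. By H\"older's inequality, $(F-F(b))/(F(\beta)-F(b))$ is a ramp. If $p=1$, we take a function which is affine on a subinterval where $m\le2\min_{[b,\beta]}m$, and constant on either side of it.

Let $b$ be a marked point. If there is a next marked point, let $b^*$ minimize $|v|$ between the two and set $y:=v(b^*)$. Otherwise set $b^*:=\sup I$ and $y:=0$. Let $\beta$ be the first point after $b$ at which $|v-v(b)|=|y-v(b)|/4$. We let $\tilde v$ go from $v(b)$ to $y$ along the ramp on $[b,\beta]$, and stay equal to $y$ from $\beta$ to $b^*$. If $y=v(b)$, or if $\beta$ does not exist, we let $\tilde v$ stay equal to $v(b)$ up to $b^*$.

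Since $|y|\le|v(b)|$, we have $|v|\ge|v(b)|/2\ge|\tilde v|/2$ before $\beta$, and $|v|\ge|y|=|\tilde v|$ after it. The integral estimate follows from the property of the ramp. We proceed symmetrically on the left of each marked point, with the same points $b^*$.
\end{proof}

\subsection{End of the induction}

\begin{proof}[Proof of Proposition \ref{pro_pieces}]
Discarding a $\mu$-negligible set, we may assume that $M\subset\bou(y,2r)$. Apply Lemma \ref{lem_cover} to the sets $Z(a)$ of Lemma \ref{lem_transport}. Up to a definable $\mu$-negligible set, $M$ is covered by the points of $P\cap M$ and the sets $A_{k,i}:=\bigcup_{s\in I_k}A_i(s)$, where the center is $a_k$. When $A_{k,i}$ is nonempty we have $\sup I_k\lesssim r$, because $d(\cdot,P)\le2r$ on $M$. By Lemma \ref{lem_transport} and (\ref{eq_hardy}), there is a constant $c$ such that
$$\int_{A_{k,i}}|u-c|^pd\mu\lesssim\int_{I_k}\Big(\int_{A_i(s)}|u-\xi_i|^pd\mu_s+m_i|\xi_i-c|^p\Big)ds\lesssim r^p\int|\nabla u|^pd\mu.$$
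This inequality passes to subsets, so we can make the cover disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_min}]
It suffices to find for each $u\in\Li(M)$ a tame $g\in\Li(M)$ with $J(g)\lesssim J(u)+\eta$. Indeed, we may truncate the members of the family to $[0,1]$ and keep the locally Lipschitz ones. By Lemma \ref{lem_int}, $J$ is $\sim$ to a definable function on this family, and definable choice provides a member that minimizes this function up to $\eta$. We may also assume that $0\le u\le1$ and $J(u)<\infty$.

\begin{ste}
We construct functions on the slices, independently of $u$.
\end{ste}
For each center $a$ and each $s\notin Z(a)$, apply Lemma \ref{lem_basis} to $M_s$, $\mu_s$, $\kappa_{0,s}$, and $\kappa_{1,s}$, with $r=s$ and with the error
$$\eta_s:=\min\big(\eta/(1+s^2),\ m_N(s)/s^p\big),$$
where the second term is omitted if $N=0$. Denote by $H_s$ the corresponding functional. We get sets $S_i$, numbers $c_i(s)$, and functions on $M_s$ that together form definable functions $\psi_i$ on $M$, extended by $0$ where they are not defined. Enlarge $Z(a)$ so that the $S_i$ are locally constant outside it, Lemma \ref{lem_grad} applies to the $\psi_i$, and Lemma \ref{lem_transport} holds. Then apply Lemma \ref{lem_cover}, with $y=0$. This fixes $\ep$, $P$, and the annuli.

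Let $\hat H_s$ be defined like $H_s$, but with the full gradient $|\nabla\cdot|$ in place of $|\nabla^s\cdot|$, so that $H_s\le\hat H_s$. Set $\varphi_i:=T\circ\psi_i$. Its gradient vanishes outside $\{\frac13\le\psi_i\le\frac23\}$, and the last term of $H_s$ shows that this set has $\mu_s$-measure $\lesssim s^pH_s(\psi_i,\one_{S_i})$. By Lemma \ref{lem_grad}, we thus have for $\ep$-regular $s$
\begin{equation}\label{eq_phi1}
\hat H_s(\varphi_i,\one_{S_i})\lesssim c_i+\eta_s.
\end{equation}
Since $m_j\le m_i$ for $j\in S_i$, it follows that for $i\ge1$
\begin{equation}\label{eq_phi2}
\int\varphi_i^p\,d\mu_s\lesssim\sum_{j\in S_i}m_j+s^p(c_i+\eta_s)\lesssim m_i.
\end{equation}

\begin{ste}
We make $u$ constant near $P$ and choose a partition of unity.
\end{ste}
Let $b\in P\cap M$, and let $\delta>0$ be small. On $\bou(b,2\delta)$, replace $u$ with $u^\delta:=u(b)+(|x-b|/\delta-1)_+(u-u(b))$. As $u$ is Lipschitz near $b$, $|\nabla u^\delta|$ is bounded on the closure of this ball independently of $\delta$, and it vanishes at $b$. Moreover, $\mu(\bou(b,3\delta)\setminus\{b\})$ tends to $0$ with $\delta$. For small $\delta$ we have $|u^\delta|\le2|u|$. This is clear if $u(b)=0$, and follows from continuity otherwise. Likewise $|u^\delta-1|\le2|u-1|$. Hence $J(u^\delta)\lesssim J(u)+\eta$ for small $\delta$.

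We may thus assume that $u=u(b)$ on $M\cap\bou(b,\delta)$ for all $b\in P\cap M$, where $10\delta$ is less than the mutual distances of the points of $P$. The number $\delta$ depends on $u$, and will be part of the index of $g$.

For $b\in P\cap M$, take a radial cut-off function $\theta_b$, equal to $1$ on $\bou(b,\delta/4)$ and to $0$ outside $\bou(b,\delta/2)$. For each $k$, take a function $\theta_k$ of $|x-a_k|$, equal to $1$ on $I_k$ and to $0$ at logarithmic distance at least $\ep/2$ from $I_k$. We take all of them affine in the logarithm of the radius in between. List the $\theta_b$ first and the $\theta_k$ next, and set $\chi_\iota:=\theta_\iota\prod_{\iota'<\iota}(1-\theta_{\iota'})$. This is a tame, locally Lipschitz partition of unity on $M$.

Let $W$ be the set of the points of $M\setminus P$ at which some $|\nabla\theta_\iota|$ is nonzero. By Lemma \ref{lem_cover}, $|\nabla\chi_\iota|\lesssim1/d(\cdot,P)$ on $W$, and $|\nabla\chi_\iota|=0$ elsewhere. By the same lemma, at each point of $W$ the distance to $P$ is $\sim$ to one of boundedly many numbers. Consequently, for each $k$, the values of $|x-a_k|$ on $W\cap\operatorname{supp}\theta_k$ lie in boundedly many intervals $[s',s'']\subset\hat I_k$ with $s''\lesssim s'$. We mark the endpoints of these intervals, or an arbitrary point of $\hat I_k$ if there is no such interval.

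\begin{ste}
We replace $u$ with a tame function on each annulus.
\end{ste}
Fix $k$ and take $a_k$ as center. Set
$$J_s(u):=\int|\nabla u|^pd\mu_s+\int|u|^pd\kappa_{0,s}+\int|u-1|^pd\kappa_{1,s},$$
so that $\int_{\hat I_k}J_s(u)\,ds\le J(u)$. Let $\xi_1,\dots,\xi_N$ be given by Lemma \ref{lem_transport} on $\hat I_k$, and set $\xi_0:=1$. Then $\hat H_s(u,\xi(s))\lesssim J_s(u)$ for almost all $s$.

Write $\xi(s)=\sum v_i(s)\one_{S_i}$. We have $v_0=1$, and $v_i$ is a linear combination of $\xi_0,\dots,\xi_i$ with bounded constant coefficients. In particular $|v_i|\lesssim1$. Since $m_i\le m_j$ for $1\le j\le i$, Lemmas \ref{lem_transport} and \ref{lem_basis} give for almost all $s$
\begin{equation}\label{eq_v}
\sum_{i\ge1}m_i|v_i'|^p+\sum_{i\ge0}c_i|v_i|^p\lesssim J_s(u).
\end{equation}

For $i\ge1$, let $\tilde v_i$ be given by Lemma \ref{lem_1d} applied to $m_i$, $v_i$, and the marked points. Set $\tilde v_0:=1$ and
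$$g_k:=\sum_{i=0}^N(\tilde v_i\circ\rho)\,\varphi_i,\qquad\tilde\xi:=\sum_{i=0}^N\tilde v_i\one_{S_i}.$$
The function $g_k$ is tame and locally Lipschitz on $M\cap\hat U_k$. By (\ref{eq_phi1}) and (\ref{eq_phi2}), we have for almost all $s$
$$\hat H_s(g_k,\tilde\xi(s))\lesssim\sum_{i\ge0}(c_i+\eta_s)|\tilde v_i|^p+\sum_{i\ge1}m_i|\tilde v_i'|^p.$$
Lemma \ref{lem_1d} and (\ref{eq_v}) therefore yield
\begin{equation}\label{eq_gk}
\int_{\hat I_k}\hat H_s(g_k,\tilde\xi(s))\,ds\lesssim J(u)+\eta.
\end{equation}
As $\tilde\xi_0=1$, this bounds the three integrals that define $J(g_k)$, restricted to $\hat U_k$.

We next compare $g_k$ with $u$. On $A_j(s)$ we have $|u-g_k|\le|u-\xi_j|+|\xi_j-\tilde\xi_j|+|\tilde\xi_j-g_k|$, and $|\xi_j-\tilde\xi_j|\le\sum_{1\le i\le j}|v_i-\tilde v_i|$. Using once more the ordering of the masses, we get
$$s^{-p}\int|u-g_k|^pd\mu_s\lesssim\hat H_s(u,\xi(s))+\hat H_s(g_k,\tilde\xi(s))+s^{-p}\sum_{i\ge1}m_i|v_i-\tilde v_i|^p.$$
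On each interval $[s',s'']$ of Step 2, $m_i$ is monotone and $v_i-\tilde v_i$ vanishes at both endpoints. By (\ref{eq_hardy}), the integral of the last term over this interval is $\lesssim\sum_i\int m_i|v_i'-\tilde v_i'|^p\lesssim J(u)$. Hence
\begin{equation}\label{eq_close}
\int_{W\cap\operatorname{supp}\theta_k}\frac{|u-g_k|^p}{d(x,P)^p}\,d\mu\lesssim J(u)+\eta.
\end{equation}

\begin{ste}
We glue these functions.
\end{ste}
For $b\in P\cap M$, let $g_b$ be the constant $u(b)$, which coincides with $u$ near the support of $\chi_b$. The function $g:=\sum_\iota\chi_\iota g_\iota$ is tame and belongs to $\Li(M)$. By convexity and (\ref{eq_gk}), the integrals of $|g|^p$ against $\kappa_0$ and of $|g-1|^p$ against $\kappa_1$ are $\lesssim J(u)+\eta$. By (\ref{eq_leib}), (\ref{eq_gk}), and (\ref{eq_close}), so is $\int|\nabla g|^pd\mu$. Thus $J(g)\lesssim J(u)+\eta$, which completes the induction.
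\end{proof}

\end{document}
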